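\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RE}{\mathrm{RE}}

\begin{document}

\title{Smooth Calibration, Unequal Forecasters, and Nash Dynamics without Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Smooth calibrated learning leads to Nash equilibria when all players run the same forecasting procedure. We show that two players need no common procedure. Let each hold \emph{any} belief that is smoothly calibrated on all tests that are cheaper to compute than the belief itself, and play a smooth approximate best reply to it. If their running times have different exponents, then \emph{both} players learn to predict each other, and in almost all periods they play close to a subgame-perfect approximate equilibrium of the discounted repeated game. Such beliefs exist in polynomial time and do not depend on the payoffs. For any number of myopic players we characterize the long-run outcomes: they are the correlated equilibria in which each player sees the signals of all computationally weaker players. These reduce to Nash equilibria in all games exactly when there are two players of unequal power. Finally, we obtain the absolute continuity condition of Kalai and Lehrer for two logit players with separately chosen polynomial-time priors.
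\end{abstract}

\tableofcontents

\section{Introduction}

Can two players learn to predict each other without first agreeing on how to learn? Suppose that Ann and Bob play the same game every day. Each forecasts what the other will do and plays an approximate best reply. A natural requirement is that the forecasts be \emph{calibrated}: an action that is forecast with probability $40\%$ should be taken on $40\%$ of those days. Each player can meet this requirement alone, by any method that works, and the time average of play then approaches the correlated equilibria (Foster and Vohra 1997). It need not approach the Nash equilibria, because a calibrated forecast is right only on average.

Kakade and Foster (2004) and Foster and Hart (2018) do obtain Nash equilibria. They use a \emph{smooth} version of calibration, which can be achieved deterministically, and therefore even when the forecasts are leaked. But all players must now run the very same procedure. Foster and Hart (2018, Section 6, Remark (b)) relate this to a conservation law, according to which coordination must appear either in the equilibrium concept or in the dynamic. Bayesian learning has the same difficulty. It leads to Nash equilibrium if the true distribution of play is absolutely continuous with respect to every player's belief (Kalai and Lehrer 1993). The true play is itself determined by the beliefs, and so this is a joint condition on them.

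We show that, for two players, a difference in computing power can take the place of coordination. We ask only that each player be smoothly calibrated on all the tests that are cheaper to compute than her own forecasts. Suppose that Bob happens to have the greater power. Ann forecasts $c$ and plays a smooth best reply $g^1(c)$. Since Bob's tests can run Ann's program, calibration forces him to forecast $g^1(c)$, and so he plays $g^2(g^1(c))$. Ann cannot run Bob's program, but she no longer needs to: by predicting her correctly, he has turned himself into a continuous function of her own forecast. In effect her forecast has been leaked, which is precisely what smooth calibration withstands. It forces $c=g^2(g^1(c))$ in the long run. Thus the weaker player also predicts the stronger one, and they are in equilibrium. Neither needs to know who is stronger.

We prove this for forward-looking players in discounted repeated games (Theorem \ref{th:main}). That calls for beliefs about the entire future that remain calibrated when all of them are leaked; we construct such beliefs in Section \ref{s:beliefs}, and prove convergence in Section \ref{s:Nash}. Section \ref{s:ranked} determines the long-run outcomes for any number of myopic players with any ordering of their powers. It shows that neither ``two'' nor ``unequal'' can be dropped. Section \ref{s:grain} gives the Bayesian counterpart. There the Kalai--Lehrer condition is derived rather than assumed, for polynomial-time priors, and convergence holds along all periods.

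Two limitations should be stated at the outset. Our players use smooth, and hence approximate, best replies. Also, the results are asymptotic: the computation in each period is polynomial in the date, but we claim no bound on the time needed to reach equilibrium.

\subsection{Literature}

Calibration on computable checking rules goes back to Dawid (1985), who showed that forecasters who pass each other's checks must agree. We use his argument in one direction only. See Kalai, Lehrer, and Smorodinsky (1999) for the connection with merging, and Sandroni, Smorodinsky, and Vohra (2003) for countably many rules. The fixed-point method for passing continuous tests comes from Kakade and Foster (2004), Vovk, Takemura, and Shafer (2005), and Foster and Hart (2018, 2021). Foster and Hart (2018, Section 2.3) observe that such forecasts find fixed points of continuous reactions. Garrabrant et al.\ (2016) combine continuity with computational bounds on the tests, and an informal note of Diffractor (2018) relates their criterion to correlated equilibria.

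On the Bayesian side, Nachbar (1997, 2005) shows that mutual learning is inconsistent with rich and symmetric sets of learnable strategies, and Foster and Young (2001) show that exact optimizers may be unable to predict each other. Our players are neither symmetric nor exact optimizers. Positive results are obtained by Foster and Young (2003), who prescribe hypothesis testing with random revisions; by Noguchi (2015), who constructs one profile of priors for all perturbed games; and by Norman (2022), for a class of games. Leike, Taylor, and Fallenstein (2016) and Wyeth et al.\ (2025) solve the ``grain of truth'' problem for any number of exact optimizers, who share a noncomputable reflective oracle. In contrast, our convergence theorems hold for all beliefs that meet an individual standard of performance. They involve no common procedure, prior, or oracle, and no prescribed rule of revision. We know of no earlier result of this kind for general games.

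\section{Learning: Model and Result}

\subsection{The Repeated Game}

There are $n\geq2$ players. Player $i$ has a finite set $A^i$ of at least two actions, a payoff function $u^i$ on $A:=\prod_iA^i$, and a discount factor $\delta_i\in[0,1)$. Her overall payoff is $(1-\delta_i)\sum_{t\geq1}\delta_i^{t-1}u^i(a_t)$, and she is \emph{myopic} if $\delta_i=0$. Actions are identified with unit vectors, payoffs are extended multilinearly, and $\|\cdot\|$ is the Euclidean norm. The letter $K$ denotes constants that may change from line to line.

All actions are observed. Let $H$ be the set of finite histories, and put $h_t=(a_1,\dots,a_t)$. We write $|h|$ for the length of $h$ and $hz$ for concatenation. The \emph{continuation} $f|h$ of a function $f$ on $H$ is given by $(f|h)(z):=f(hz)$.

A \emph{strategy} of player $i$ is a map $\sigma^i:H\to\Delta(A^i)$, and a \emph{belief} is a map $\mu^i:H\to\Delta(A^{-i})$. When $n=2$, a belief of one player is a strategy of the other. By Kuhn's theorem it amounts to a prior on the opponent's strategies, with $\mu^i|h$ the posterior. The set $B^i$ of beliefs is compact in the product topology, which is given by the metric
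\[
d(b,b'):=\sum_{z\in H}(2|A|)^{-|z|}\,\|b(z)-b'(z)\|.
\]

A map $g^i:B^i\to\Delta(A^i)$ turns each belief $b$ into a strategy $G^i(b)$, defined by $G^i(b)(h):=g^i(b|h)$. Thus $G^i(b)|h=G^i(b|h)$. We call $g^i$ a \emph{smooth $\varepsilon$-best reply} if it is continuous, gives every action positive probability, and $G^i(b)$ is $\varepsilon$-optimal against $b$ in the repeated game for every $b$. The map $G^i$ is then continuous as well. The logit reply (Lemma \ref{l:logit} in the Appendix) is an example for every $\varepsilon>0$, and it depends only on the player's own payoffs and discount factor.

\subsection{Smoothly Calibrated Beliefs}

Write $b^i_t:=\mu^i|h_{t-1}$ for player $i$'s belief about the future at the start of period $t$, and $c^i_t:=\mu^i(h_{t-1})$ for her forecast for that period. A \emph{checking rule} is a map $s:H\to\{0,1\}$. The belief $\mu^i$ is \emph{smoothly calibrated on $s$} if
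\begin{equation}\label{eq:cal}
\lim_{T\to\infty}\frac1T\sum_{t=1}^Ts(h_{t-1})\,w(b^i_t)\,(a^{-i}_t-c^i_t)=0
\end{equation}
for every continuous $w:B^i\to\mathbb R$ and every infinite history. When $s\equiv1$ and $w$ depends only on $c^i_t$, this is weak calibration, which is essentially equivalent to the vanishing of the smooth calibration scores (Foster and Hart 2018, Section 5). We let $w$ depend on all of $b^i_t$ because that is what a forward-looking player responds to.

Computation takes place on a random-access machine with logarithmic cost. A program receives $a_{t-1}$ at the start of period $t$, keeps its memory between periods, and outputs its value at $h_{t-1}$, which is a bit or a rational vector. It runs \emph{in time $f(t)$} if its cost in period $t$ is at most $f(t)$ on every history.

Let $\alpha>0$ be rational. A belief is \emph{of order $\alpha$} if
\begin{itemize}
\item it is computable in time $t^{\alpha+o(1)}$; and
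\item it is smoothly calibrated on every checking rule that is computable in time $O(t^\beta)$ for some $\beta<\alpha$.
\end{itemize}
This definition refers neither to payoffs nor to anyone else's belief.

\subsection{Result}

The requirement can be met at every level of computing power.

\begin{theorem}\label{th:exist}
For every rational $\alpha>0$, every player has a belief of order $\alpha$.
\end{theorem}

In \emph{uncoordinated calibrated learning}, each player $i$ takes an arbitrary belief $\mu^i$ of some order $\alpha_i$ and an arbitrary smooth $\varepsilon$-best reply $g^i$, and plays $\sigma^i:=G^i(\mu^i)$. Her mixed action in period $t$ is thus $x^i_t:=g^i(b^i_t)$. We write $x_t^{-i}$ for the product of the other players' mixed actions.

For $n=2$, let $\mathcal E$ be the set of strategy pairs $(\rho^1,\rho^2)$ with $\rho^1=G^1(\rho^2)$ and $\rho^2=G^2(\rho^1)$. These equations pass to all continuations, and so every element of $\mathcal E$ is a subgame-perfect $\varepsilon$-equilibrium. The following is the main theorem.

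\begin{theorem}\label{th:main}
Consider uncoordinated calibrated learning in any two-player discounted repeated game, with $\alpha_1\neq\alpha_2$. Almost surely there is a set of periods $t$ of density one along which
\begin{enumerate}
\item[(a)] $d(\mu^i|h_t,\ \sigma^{-i}|h_t)\to0$ for both players $i$; and
\item[(b)] the distance from $(\sigma^1|h_t,\sigma^2|h_t)$ to $\mathcal E$ tends to $0$.
\end{enumerate}
In particular, for every $\varepsilon'>\varepsilon$, the fraction of periods in which the continuation strategies form a Nash $\varepsilon'$-equilibrium of the repeated game tends to $1$ almost surely.
\end{theorem}

\section{Calibrated Beliefs}\label{s:beliefs}

In (\ref{eq:cal}), today's weight depends on tomorrow's forecasts, tomorrow's on those of the day after, and so on. We cut this regress by dividing time into slowly growing blocks. At the start of a block the player commits to her forecasts at all histories within it, and these are found together by one fixed-point argument.

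\begin{proof}[Proof of Theorem \ref{th:exist}]
Fix the player $i$ and put $C:=\Delta(A^{-i})$.

\emph{(i) Tests.} By the Stone--Weierstrass theorem it suffices to obtain (\ref{eq:cal}) when $w$ is a monomial in the coordinates $b(z)(a^{-i})$, the constant $1$ included. Effectively list all pairs consisting of a program and a monomial, each pair infinitely often. Arrange that in the $j$th pair the program has length at most $j$, and the monomial $w_j$ has degree at most $j$ and involves only histories $z$ with $|z|<j$.

Run the $j$th program with a budget of $jt^\alpha$ in period $t$. Once it exceeds the budget or gives an invalid output, let it output $0$ forever. This defines a checking rule $s_j$. Every pair $(s,w)$ that we need equals some $(s_j,w_j)$.

\emph{(ii) Blocks and plans.} The block that starts after $\tau$ periods has length $k=k(\tau):=\lfloor\log_2\log_2\log_2(\tau+16)\rfloor$. A \emph{plan} for it is a family $c=(c(z))_{|z|<k}$ of points of $C$. The belief follows the plan if $\mu^i(h_\tau z)=c(z)$ for $|z|<k$. Put
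\[
f_j(z,c):=\begin{cases}s_j(h_\tau z)\,w_j(c|z),&\text{if }|z|+j\leq k,\\0,&\text{otherwise.}\end{cases}
\]
In the first case the plan specifies all the coordinates that $w_j$ involves. Let $z_r$ be the list of the first $r$ action combinations of the block, and put
\begin{equation}\label{eq:D}
D_j:=\sum_{r=0}^{k-1}f_j(z_r,c)\,\bigl(a^{-i}_{\tau+r+1}-c(z_r)\bigr).
\end{equation}
Let $R_j$ be the sum of $D_j$ over the completed blocks. We regard $D=(D_j)_j$ and $R=(R_j)_j$ as elements of the Hilbert space with norm $\|R\|^2:=\sum_j2^{-j}\|R_j\|^2$. Then $\|D\|\leq2k$, and $\|R_j\|\leq2\tau$ at the start of the block.

The $j$th weight in (\ref{eq:D}) equals $s_j(h_{t-1})w_j(b^i_t)$ except in the last $j-1$ periods of each block. These periods have density zero, since $k(\tau)\to\infty$. Also, an unfinished block at time $T$ has length $o(T)$. Therefore:
\begin{quote}
$(*)$ If a belief follows a plan in each block, and $\|R\|=o(\tau)$ on every infinite history, then it satisfies (\ref{eq:cal}) for all $(s_j,w_j)$.
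\end{quote}

\emph{(iii) Fixed point.} At the start of the block define
\[
v(z,c):=\sum_j2^{-j}f_j(z,c)R_j,\qquad
F(c):=\max_{|z|<k,\ a\in A^{-i}}v(z,c)\cdot(a-c(z)).
\]
Map each plan $c$ to the plan whose $z$-entry is the projection of $c(z)+v(z,c)$ on $C$. This map is continuous, and so it has a fixed point by Brouwer's theorem. At a fixed point the projection inequality gives $F\leq0$.

Each $f_j(z,\cdot)$ is $j$-Lipschitz in the maximum norm. Hence $F$ is $K\tau$-Lipschitz, where $K$ depends only on $|A^{-i}|$. Among the plans whose coordinates are multiples of $2^{-k}$, let the belief follow the first one that minimizes $F$. Rounding the fixed point shows that this plan has $F(c)\leq K\tau2^{-k}$.

\emph{(iv) Estimating $R$.} Whatever actions are played in the block,
\[
\|R+D\|^2\leq\|R\|^2+2kF(c)+4k^2\leq\|R\|^2+k\,(2K\tau2^{-k}+4k).
\]
The increase per period is $o(\tau)$. Thus $\|R\|^2=o(\tau^2)$, and $(*)$ applies.

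\emph{(v) Running time.} There are at most $(2^k+1)^{|A|^{k+1}}=\tau^{o(1)}$ plans to compare, and all numbers involved have $\tau^{o(1)}$ bits. We also need $s_j(h_\tau z)$ for $j\leq k$ and $|z|<k$. Keep each program in its own part of memory, and traverse the tree of continuations $z$, recording overwritten registers in order to backtrack. This takes $\tau^{o(1)}$ simulated periods, each of cost $\tau^{\alpha+o(1)}$.

Finally, a program that is first needed at time $\tau$ must have processed the earlier history by then. Start it at time $\lfloor\tau/2\rfloor$ on the stored history, and run it three periods at a time until it catches up. Only $t^{o(1)}$ programs are active in period $t$, and so the total cost is $t^{\alpha+o(1)}$.
\end{proof}

\section{Nash Equilibrium Dynamics}\label{s:Nash}

We first show that a player is calibrated conditionally on the beliefs of all the weaker players. Put $L(i):=\{j:\alpha_j<\alpha_i\}$.

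\begin{lemma}\label{l:cond}
In uncoordinated calibrated learning, for every player $i$ and every continuous real function $w$ on $B^i\times\prod_{j\in L(i)}B^j$,
\[
\frac1T\sum_{t=1}^Tw\bigl(b^i_t,(b^j_t)_{j\in L(i)}\bigr)\,(x^{-i}_t-c^i_t)\to0\qquad\text{a.s.}
\]
\end{lemma}

\begin{proof}
By uniform continuity, $w$ is a uniform limit of finite sums of products $w'(b^i)\,\chi((b^j)_{j\in L(i)})$. Here $w'$ is continuous, and $\chi$ is the indicator that finitely many coordinates lie in given intervals with rational endpoints. The checking rule $h\mapsto\chi((\mu^j|h)_{j\in L(i)})$ is computed by running the weaker players' programs, looking a fixed number of periods ahead and backtracking. This takes time $O(t^\beta)$ for some $\beta<\alpha_i$. So (\ref{eq:cal}) gives the claim with $a_t^{-i}$ in place of $x^{-i}_t$. The weight in period $t$ is determined by $h_{t-1}$, and $\E[a^{-i}_t\mid h_{t-1}]=x^{-i}_t$. The strong law for bounded martingale differences completes the proof.
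\end{proof}

A forward-looking player cares also about histories that do not occur, and the next lemma takes care of these. By compactness there is $p>0$ such that every action combination has probability at least $p$ after every history. Call a bounded function $e:H\to[0,\infty)$ \emph{negligible} if $(1/T)\sum_{t<T}e(h_t)\to0$ a.s. Equivalently, almost surely $e(h_t)\to0$ along a set of density one.

\begin{lemma}\label{l:off}
If $\|\mu(h)-\rho(h)\|$ is negligible, where $\mu,\rho\in B^i$, then so is $d(\mu|h,\rho|h)$.
\end{lemma}

\begin{proof}
Let $e$ be negligible and $a\in A$. We have $p\,e(h_ta)\leq\E[e(h_{t+1})\mid h_t]$, and the averages of the right-hand side tend to $0$ a.s.\ by the strong law. Thus $h\mapsto e(ha)$ is negligible. By induction, so is $h\mapsto e(hz)$ for every $z$. The series that defines $d$ converges uniformly, which gives the result.
\end{proof}

The central step is that correct prediction by one player is enough.

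\begin{proposition}\label{p:one}
Let $n=2$, and let both players use smooth $\varepsilon$-best replies to their beliefs. Suppose that $\mu^1$ is smoothly calibrated on the rule $s\equiv1$, and that $\|\mu^2(h)-\sigma^1(h)\|$ is negligible. Then the conclusions of Theorem \ref{th:main} hold.
\end{proposition}

\begin{proof}
\emph{(i) Player 2 reacts continuously to player 1's belief.} By Lemma \ref{l:off}, $d(\mu^2|h,\sigma^1|h)$ is negligible. Now $\sigma^1|h=G^1(\mu^1|h)$, and $g^2$ is uniformly continuous. Hence the continuous map $\varphi:=g^2\circ G^1$ satisfies
\begin{equation}\label{eq:react}
\frac1T\sum_{t=1}^T\|x^2_t-\varphi(b^1_t)\|\to0\qquad\text{a.s.}
\end{equation}

\emph{(ii) Player 1 predicts player 2.} Each coordinate of $b\mapsto\varphi(b)-b(\emptyset)$ is a continuous function on $B^1$. Use it as the weight in (\ref{eq:cal}), take the same coordinate of the resulting vector, and add over the coordinates. This yields
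\[
\frac1T\sum_{t=1}^T\bigl(\varphi(b^1_t)-c^1_t\bigr)\cdot(a^2_t-c^1_t)\to0 .
\]
Almost surely we may replace $a^2_t$ by $x^2_t$, by the strong law, and then by $\varphi(b^1_t)$, by (\ref{eq:react}). So the average of $\|\varphi(b^1_t)-c^1_t\|^2$ tends to $0$. Using (\ref{eq:react}) again, $\|\mu^1(h)-\sigma^2(h)\|$ is negligible. By Lemma \ref{l:off}, so is $d(\mu^1|h,\sigma^2|h)$. This proves (a).

\emph{(iii) Equilibrium.} The function $\psi(\rho^1,\rho^2):=\sum_id(\rho^i,G^i(\rho^{-i}))$ is continuous on a compact set, and $\mathcal E$ is its zero set. Since $\sigma^i|h=G^i(\mu^i|h)$, part (a) gives $\psi(\sigma^1|h_t,\sigma^2|h_t)\to0$ along the same periods. By compactness, $\mathcal E$ is nonempty and (b) holds. The last claim of the theorem follows from the uniform continuity of discounted payoffs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Say $\alpha_1<\alpha_2$. Each coordinate of $x^1_t-c^2_t=g^1(b^1_t)-b^2_t(\emptyset)$ is a continuous function of $(b^2_t,b^1_t)$. Use these as weights in Lemma \ref{l:cond} for player 2, and add the corresponding coordinates. We get $(1/T)\sum_{t\leq T}\|x^1_t-c^2_t\|^2\to0$ a.s., and so Proposition \ref{p:one} applies.
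\end{proof}

\noindent\textbf{Remarks.} \emph{(a) Ties.} One player alone can make a tie unlikely. If she draws her order uniformly from $m$ values, independently of her opponent's choice, then Theorem \ref{th:main} applies with probability at least $1-1/m$.

\emph{(b) One grain of truth.} Proposition \ref{p:one} involves no computability. Player 2 may be any Bayesian whose prior gives positive probability to $\sigma^1$, since his forecasts then merge with the truth (Kalai and Lehrer 1993). This assumption is not circular, because $\sigma^1$ does not depend on his prior.

\emph{(c) Uncoupledness.} The map $\varphi$ depends on both payoff functions, but it appears only in the proof. Player 1 is calibrated for all continuous weights at once.

\section{Ranked Equilibria}\label{s:ranked}

We now allow any number of players and any orders $\alpha_1,\dots,\alpha_n$. Throughout this section the players are myopic.

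A \emph{ranked $\varepsilon$-equilibrium} is a probability distribution $Q$ on $\prod_i\Delta(A^i)$ such that
\begin{equation}\label{eq:ranked}
\E_Q\bigl[u^i\bigl(f(x^i,x^{L(i)}),x^{-i}\bigr)-u^i(x)\bigr]\leq\varepsilon
\end{equation}
for every $i$ and every continuous $f$ with values in $\Delta(A^i)$. By approximation, (\ref{eq:ranked}) then holds for all measurable $f$. In words, a mediator recommends mixed actions, and each player sees her own recommendation and those of all strictly weaker players. The \emph{outcome} of $Q$ is the distribution that it induces on $A$, and $\RE(\varepsilon)$ denotes the set of these outcomes. Condition (\ref{eq:ranked}) is linear and weakly closed in $Q$. So the sets $\RE(\varepsilon)$ are convex and compact, and they decrease to $\RE(0)$ as $\varepsilon\downarrow0$.

\begin{theorem}\label{th:ranked}
Fix the game and the orders.
\begin{enumerate}
\item[(a)] In every uncoordinated calibrated learning dynamic with $\varepsilon$-best replies, the empirical distribution of play converges a.s.\ to the set $\RE(\varepsilon)$.
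\item[(b)] For every $q\in\RE(0)$ and $\varepsilon>0$ there is such a dynamic in which, with probability at least $1-\varepsilon$, the empirical distribution of play converges to a point within $\varepsilon$ of $q$.
\end{enumerate}
\end{theorem}

In (b), the beliefs will compute the mediator's signals deterministically, level by level, so that each level looks random to all cheaper tests. That stronger players can hide a correlation from weaker ones is familiar from games with bounded recall (Bavly and Neyman 2014). The tool here is the projection argument of Blackwell (1956).

\begin{proof}
(a) Fix $i$ and a continuous $f$, and put $y_t:=f(x^i_t,x_t^{L(i)})$. Both $y_t$ and $x^i_t$ are continuous functions of $(b^i_t,(b^j_t)_{j\in L(i)})$. By Lemma \ref{l:cond}, the time averages of
\[
u^i(y_t,x_t^{-i})-u^i(x^i_t,x_t^{-i})\qquad\text{and}\qquad u^i(y_t,c^i_t)-u^i(x^i_t,c^i_t)
\]
differ by $o(1)$ a.s. The second expression is at most $\varepsilon$. Letting $f$ range over a countable dense set shows that, almost surely, every weak limit point of the empirical distributions of $(x_t)$ satisfies (\ref{eq:ranked}). The strong law transfers this to the realized actions.

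(b) We proceed in four steps.

\emph{(i) Finitely many signals.} Let $Q$ be a ranked $0$-equilibrium with outcome $q$. Partition each $\Delta(A^j)$ into finitely many cells of small diameter. Let the \emph{signal} $\theta^i$ list the cells that contain $x^i$ and $x^j$, $j\in L(i)$. Let $P$ be the distribution of $\theta=(\theta^i)_i$, and discard signals of probability zero. Choose a point $\xi^i(\theta^i)$ in player $i$'s own cell, and put
\[
\gamma^i(\theta^i):=\E_P\Bigl[\bigotimes_{j\neq i}\xi^j(\theta^j)\Bigm|\theta^i\Bigr],\qquad
q':=\E_P\Bigl[\bigotimes_j\xi^j(\theta^j)\Bigr].
\]
The signal $\theta^i$ determines $\theta^j$ for all $j\in L(i)$. If the cells are small enough, then $\|q'-q\|<\varepsilon$, and $\xi^i(\theta^i)$ falls short of a best reply to $\gamma^i(\theta^i)$ by less than $\varepsilon$. We next make each $\gamma^i$ one-to-one while keeping these three properties.

If two signals of player $i$ induce the same conditional distribution of $\theta^{-i}$, merge them, and average their mixed actions according to their probabilities. Given the merged signal, the original one is independent of $\theta^{-i}$. Hence all forecasts and $q'$ are unchanged, and the three properties persist. Repeat until all such conditional distributions are distinct, and then perturb $P$ slightly to a rational distribution with the same support.

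For two distinct signals of $i$, the difference of the values of $\gamma^i$ is a polynomial map in the vectors $\xi^j(\theta^j)$. It is not identically zero. Indeed, choose a value $\bar\theta^{-i}$ whose two conditional probabilities differ, and let each $j\neq i$ play her first action at $\bar\theta^j$ and her second action otherwise; the two forecasts then give different probabilities to everyone playing the first action. So a small perturbation makes all the $\xi^j(\theta^j)$ rational and strictly positive, and all the $\gamma^i$ one-to-one.

Start from a logit $\varepsilon$-best reply, which depends only on the current forecast. In a small neighborhood of each $\gamma^i(\theta^i)$, mix it continuously with $\xi^i(\theta^i)$. This yields a smooth $\varepsilon$-best reply $g^i$ that plays $\xi^i(\theta^i)$ whenever the current forecast is $\gamma^i(\theta^i)$.

\emph{(ii) Computing the signals.} We use the blocks of Section \ref{s:beliefs}, and for each player the tests for her order. At the start of a block, a word $(\theta_1,\dots,\theta_k)$ is selected as described below. The \emph{provisional plan} of player $i$ forecasts $\gamma^i(\theta^i_r)$ in the $r$th period of the block, whatever happens within it. Let $D^i$ be the resulting vector (\ref{eq:D}), and put $D^0:=\sum_{r=1}^k(a_{\tau+r}-q')$.

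Group the players into levels $1,\dots,\Lambda$ by increasing order, and let $\ell(i)$ be the level of $i$. Put $\ell(0):=1$. Given $h_\tau$, consider an auxiliary experiment in which the pairs $(\theta_r,a_{\tau+r})$ are independent, with $\theta_r$ drawn from $P$ and $a_{\tau+r}$ from $\bigotimes_j\xi^j(\theta^j_r)$. Let $M^i_\ell$ be the conditional expectation of $D^i$ in this experiment, given all the signals of the players of levels at most $\ell$. We claim that
\begin{equation}\label{eq:zero}
M^i_{\ell(i)-1}=0\qquad(i=0,1,\dots,n).
\end{equation}
For $i=0$ this is the definition of $q'$. For $i\geq1$, the weight in the $r$th period is determined by $(\theta^i_1,\dots,\theta^i_k)$ and the earlier actions. These data also determine the signals of all lower levels, and given them $a^{-i}_{\tau+r}$ has mean $\gamma^i(\theta^i_r)$. This proves (\ref{eq:zero}).

Put $Y_\ell:=(M^i_\ell-M^i_{\ell-1})_{i:\,\ell(i)\leq\ell}$, and let $S_\ell$ be the sum of $Y_\ell$ over the earlier blocks. For $\ell=1,\dots,\Lambda$ in turn, choose the signals of level $\ell$ to minimize the inner product $\langle S_\ell,Y_\ell\rangle$. The minimum is over the choices that have positive probability given the lower levels, with ties broken lexicographically. Given the lower levels, $Y_\ell$ has mean zero, and so the minimum is at most $0$. Thus $\|S_\ell+Y_\ell\|^2\leq\|S_\ell\|^2+Kk^2$, and on every history
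\begin{equation}\label{eq:S}
\|S_\ell\|^2=O(\tau\,k(\tau)).
\end{equation}

The choice at level $\ell$ uses only the tests of players of levels at most $\ell$, together with $\tau^{o(1)}$ operations on rationals of $\tau^{o(1)}$ bits. As in Section \ref{s:beliefs}, player $i$ can therefore compute her provisional plans in time $t^{\alpha_i+o(1)}$.

\emph{(iii) Provisional play.} Suppose that everyone follows the provisional plans forever, and let $R^i$ be the sum of $D^i$ over the completed blocks. By (\ref{eq:zero}),
\[
D^i=\sum_{\ell\geq\ell(i)}(M^i_\ell-M^i_{\ell-1})+(D^i-M^i_\Lambda).
\]
The sum over blocks of the first part is bounded by (\ref{eq:S}). The terms $D^i-M^i_\Lambda$ are martingale differences of norm $O(k)$. By Doob's inequality, the probability that their partial sums exceed $2^{2m/3}$ in norm before time $2^m$ is $O(2^{-m/3}k(2^m))$, which is summable in $m$. Hence $\|R^i\|=O(\tau^{2/3})$ a.s.

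For $i=0$ this says that the empirical distribution converges to $q'$. Moreover, there is an integer $J$ such that, with probability at least $1-\varepsilon$, we have $\|R^i\|\leq J\tau^{2/3}$ for all players at the start of every block.

\emph{(iv) The beliefs.} Let $\mu^i$ follow the provisional plans until the first block that starts with $\|R^i\|>J\tau^{2/3}$. From then on let it follow the procedure of Section \ref{s:beliefs}, starting from the current $R^i$. The estimate in step (iv) of that section holds from any such starting point. So $\|R^i\|=o(\tau)$ on every history, whether or not the switch occurs, and by $(*)$ the belief is of order $\alpha_i$. With probability at least $1-\varepsilon$ nobody switches, and the empirical distribution converges to $q'$.
\end{proof}

When all orders are equal, $\RE(0)$ is the set of correlated equilibria, as in Foster and Vohra (1997). The case of Theorem \ref{th:main} turns out to be the only one that guarantees Nash equilibria.

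\begin{corollary}
The set $\RE(0)$ is the convex hull of the Nash equilibrium outcomes in every game if and only if $n=2$ and $\alpha_1\neq\alpha_2$.
\end{corollary}

\begin{proof}
The convex hull is always contained in $\RE(0)$. Let $n=2$ and $\alpha_1<\alpha_2$, and let $Q$ be a ranked $0$-equilibrium. Almost surely $x^2$ is a best reply to $x^1$, and $x^1$ is a best reply to $y:=\E_Q[x^2\mid x^1]$. Thus $(x^1,y)$ is a Nash equilibrium, and the outcome is $\E_Q[x^1\otimes y]$.

For the converse we use examples of the kind introduced by Aumann (1974). If $n=2$ and $\alpha_1=\alpha_2$, take the game with rows $(6,6),(2,7)$ and $(7,2),(0,0)$. Putting probability $1/3$ on each of the first three cells is a correlated equilibrium. It is not a mixture of Nash equilibria, since the only Nash equilibrium that uses the first cell also uses the fourth.

If $n\geq3$, let player 1 have the lowest order, and give players $4,\dots,n$ constant payoffs. Players 2 and 3 each choose $L$ or $R$, and get $1$ if they match and $0$ otherwise. Player 1 has three actions. The first pays $3$ at $LL$ and $0$ otherwise, the second pays $3$ at $RR$ and $0$ otherwise, and the third pays $2$ at a match and $-2$ otherwise. In a Nash equilibrium players 2 and 3 play $LL$, play $RR$, or both mix equally, and in none of these cases is the third action optimal. Yet it is optimal when players 2 and 3 choose between $LL$ and $RR$ by a fair coin that player 1 does not see, and this is a ranked $0$-equilibrium.
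\end{proof}

\section{A Grain of Truth}\label{s:grain}

We return to two forward-looking players, and replace calibration by its Bayesian counterpart. Fix a bound $\bar\delta\in(0,1)$. A \emph{logit type} of a player is the map $G$ of Lemma \ref{l:logit} for rational payoffs, a rational discount factor at most $\bar\delta$, and a rational temperature.

Write $\PP_{\sigma,\rho}$ for the distribution of play when the player under discussion uses $\sigma$ and her opponent uses $\rho$. Her belief $\mu$ \emph{learns} $\rho$ if $\PP_{\sigma,\rho}\ll\PP_{\sigma,\mu}$ for every $\sigma$. It is \emph{$\beta$-universal} if it learns:
\begin{enumerate}
\item[(U1)] every strategy computable in time $O(t^\beta)$, and every strategy $G(\nu)$, where $G$ is a logit type of the opponent and $\nu$ is a belief of his that is computable in time $O(t^\beta)$; and
\item[(U2)] every strategy $G(G'(\mu))$, where $G'$ is a logit type of her own and $G$ is one of the opponent.
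\end{enumerate}
Condition (U2) says that she allows for the possibility that her strategy has been leaked to a logit opponent. Both conditions concern her belief alone.

\begin{theorem}\label{th:grain}
\begin{enumerate}
\item[(a)] For every $\beta\geq1$, each player has a $\beta$-universal belief that is computable in polynomial time.
\item[(b)] Let the players be of any logit types. Let $\mu^1$ be any $1$-universal belief that is computable in time $O(t^\beta)$, and let $\mu^2$ be any $\beta$-universal belief. Then the true distribution of play is absolutely continuous with respect to $\PP_{\sigma^i,\mu^i}$ for both players $i$, and the convergence in Theorem \ref{th:main} holds a.s.\ along all periods.
\end{enumerate}
\end{theorem}

We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $Y_t$ be adapted, nonnegative, and uniformly bounded. Almost surely, either $\sum_tY_t$ and $\sum_t\E[Y_t\mid h_{t-1}]$ both converge, or both diverge and the ratio of their partial sums tends to $1$ (Freedman 1973).
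\item[(F2)] Let $\mu$ be strictly positive. Then $\PP_{\sigma,\rho}\ll\PP_{\sigma,\mu}$ if and only if the likelihood ratios of $\rho$ to $\mu$ stay bounded $\PP_{\sigma,\rho}$-a.s. This in turn holds if and only if the squared Hellinger distances between $\rho(h_t)$ and $\mu(h_t)$ are summable $\PP_{\sigma,\rho}$-a.s.\ (Shiryaev 1996, Section VII.6). If $\rho$ is bounded away from $0$, Euclidean distance may replace Hellinger distance.
\end{enumerate}

The next lemma sharpens step (i) of Proposition \ref{p:one}. A Lipschitz bound is not enough here: a history $k$ periods ahead has weight $\delta^k$ in such a bound, but it may have probability only $p^k$.

\begin{lemma}\label{l:square}
Let the players be of logit types, and put $\rho:=G^2(\sigma^1)$. If $\sum_t\|\mu^2(h_t)-\sigma^1(h_t)\|^2<\infty$ a.s., then $\sum_t\|\sigma^2(h_t)-\rho(h_t)\|^2<\infty$ a.s.
\end{lemma}

\begin{proof}
Let $V$, $W$, and $\delta$ be as in Lemma \ref{l:logit} for player 2. Put
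\[
e(h):=\|\mu^2(h)-\sigma^1(h)\|,\qquad v(h):=|V(\mu^2|h)-V(\sigma^1|h)|.
\]
Let $\Pi f(h)$ denote the expectation of $f(ha)$ under the true play at $h$. The differences $\omega(a^2):=|W(\mu^2|h,a^2)-W(\sigma^1|h,a^2)|$ satisfy
\[
\omega(a^2)\leq Ke(h)+\delta\sum_{a^1}\sigma^1(h)(a^1)\,v(ha).
\]
In particular, $\max\omega\leq K(e(h)+\Pi v(h))$. As a function of $W$, the expression (\ref{eq:V}) has bounded second derivatives, and its gradient at $W(\mu^2|h,\cdot)$ is $\sigma^2(h)$. Taylor's formula therefore gives
\[
v\leq\delta\,\Pi v+Ke+K(\Pi v)^2 .
\]

Fix $\delta'\in(\delta,1)$, and take $\lambda>0$ so small that $v\leq\delta'\Pi v+Ke$ wherever $\Pi v\leq\lambda$. By the uniform continuity of $V$, there are $k$ and $\lambda'>0$ such that $\Pi v(h)>\lambda$ implies $\bar e(h):=\sum_{|z|\leq k}e(hz)\geq\lambda'$. Since $v$ is bounded, in both cases $v\leq\delta'\Pi v+K\bar e$. By convexity,
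\begin{equation}\label{eq:v2}
v^2\leq\delta'\,\Pi(v^2)+K\bar e^{\,2}.
\end{equation}

We have $p\,e(ha)^2\leq\Pi(e^2)(h)$, and so repeated use of (F1) gives $\sum_t\bar e(h_t)^2<\infty$ a.s. On the event that $\sum_tv(h_t)^2$ diverges, summing (\ref{eq:v2}) and using (F1) would give $1\leq\delta'$. Therefore $\sum_tv(h_t)^2$ and $\sum_t\Pi(v^2)(h_t)$ converge a.s. The lemma follows, because $\|\sigma^2(h)-\rho(h)\|\leq K\max\omega\leq K(e(h)+\Pi v(h))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:grain}(b)]
Both beliefs are strictly positive, since they learn strictly positive strategies. By (U1), $\mu^2$ learns $\sigma^1=G^1(\mu^1)$. This is the claim for player 2, and by (F2) it gives the hypothesis of Lemma \ref{l:square}. Put $\rho:=G^2(G^1(\mu^1))$. Then
\[
\PP_{\sigma^1,\sigma^2}\ll\PP_{\sigma^1,\rho}\ll\PP_{\sigma^1,\mu^1},
\]
where the first relation follows from Lemma \ref{l:square} and (F2), and the second is (U2).

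By (F2), both players' forecast errors are now square-summable a.s. Repeated use of (F1) gives the same for the errors at $h_tz$, for each fixed $z$. Thus $d(\mu^i|h_t,\sigma^{-i}|h_t)\to0$ a.s., and step (iii) of Proposition \ref{p:one} applies along all periods.
\end{proof}

For part (a) we test candidate beliefs one at a time, in the spirit of Foster and Young (2003) and Noguchi (2015). A forward-looking opponent would anticipate a change of candidate. We make this harmless by letting each change take effect only long after it is decided.

\begin{proof}[Proof of Theorem \ref{th:grain}(a)]
\emph{(i) Two lists.} Call $\hat\rho$ an \emph{approximation} of a strategy $\rho$ if it has positive rational values and, coordinatewise,
\[
\hat\rho(h)\geq\bigl(1-(|h|+2)^{-2}\bigr)\rho(h)\qquad\text{for all }h.
\]
Then $\|\hat\rho(h)-\rho(h)\|\leq2(|h|+2)^{-2}$, and the likelihood ratio of $\rho$ to $\hat\rho$ over any stretch of periods is at most $2$. An approximation is obtained from estimates of $\rho(h)$ that are accurate to a small multiple of $(|h|+2)^{-2}$, by rounding up and normalizing.

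By Lemma \ref{l:logit}(ii), backward induction of depth $O(\log t)$ gives such estimates for $G(\nu)$ and for $G(G'(\nu))$. So if $\nu$ is computable in polynomial time, then these strategies have polynomial-time approximations, and the degree increases by an amount that depends only on $|A|$ and $\bar\delta$.

We can therefore choose an integer $\beta'$ such that every strategy in (U1) has an approximation computable in time $O(t^{\beta'})$. List all programs, each infinitely often, and give the $r$th a budget of $rt^{\beta'}$. Once it overruns, or fails to output a positive probability vector, let it output the uniform distribution. This defines the \emph{candidates} $\nu_1,\nu_2,\dots$. Define the \emph{alternatives} $\pi_1,\pi_2,\dots$ in the same way with a larger degree $\beta''$, chosen so that they also include an approximation of every $G(G'(\nu_r))$.

\emph{(ii) The belief.} Phase $r$ starts after $\tau_r$ periods, where $\tau_1=0$, and during it $\mu(h):=\nu_r(h)$. Write $\mathcal L_{r,T}(\pi)$ for the product of the probabilities that $\pi$ gives to the opponent's actions in periods $\tau_r+1,\dots,T$. The candidate is \emph{rejected} at the first $T>\tau_r$ such that
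\[
\mathcal L_{r,T}(\pi_j)\geq2^{j+r}\mathcal L_{r,T}(\nu_r)\qquad\text{for some }j\leq T,
\]
and then $\tau_{r+1}:=2T$. In period $t$ only $O(t)$ programs are involved, and so $\mu$ is computable in polynomial time.

\emph{(iii) Comparing likelihoods.} Fix a strategy $\rho$ as in (U1) or (U2). We claim that there is a constant $K$, and for each $r$ an index $j(r)$, such that, whenever $\nu_r$ has not been rejected before $T$,
\begin{align}
\mathcal L_{r,T}(\rho)&\leq K\mathcal L_{r,T}(\pi_{j(r)})&&\text{for every }r,\label{eq:L1}\\
\mathcal L_{r,T}(\rho)&\leq K\mathcal L_{r,T}(\nu_r)&&\text{for all $r$ in a fixed infinite set.}\label{eq:L2}
\end{align}
For (U1), take $\pi_{j(r)}$ and $\nu_r$, respectively, to be an approximation of $\rho$.

For (U2), write $\rho=\Phi(\mu)$ with $\Phi=G\circ G'$. Let $h$ be a history of length $t$ in phase $r$ at which $\nu_r$ has not been rejected. Because of the delay, $\mu|h$ and $\nu_r|h$ agree on all continuations of length at most $t$. Two applications of Lemma \ref{l:logit}(ii) give
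\[
\|\rho(h)-\Phi(\nu_r)(h)\|\leq K\bar\delta^{\,t/2}.
\]
The values of $\Phi$ are bounded away from $0$, and these errors are summable. Thus $\mathcal L_{r,T}(\rho)\leq K\mathcal L_{r,T}(\Phi(\nu_r))$, which gives (\ref{eq:L1}).

By Lemma \ref{l:point} in the Appendix there is a constant strategy $c^*$ with $\Phi(c^*)=c^*$ that is approximated by $\nu_r$ for infinitely many $r$. For these $r$, Lemma \ref{l:logit}(ii) gives $\|\Phi(\nu_r)(h)-c^*\|\leq K(|h|+2)^{-2}$. These errors are summable as well, and (\ref{eq:L2}) follows.

\emph{(iv) Absolute continuity.} Fix any strategy $\sigma$ of the player, and condition on the history at the start of phase $r$. If the opponent played $\nu_r$, each ratio $\mathcal L_{r,T}(\pi_j)/\mathcal L_{r,T}(\nu_r)$ would be a nonnegative martingale with mean $1$. Rejection would then have probability at most $\sum_j2^{-j-r}=2^{-r}$. For $r$ as in (\ref{eq:L2}), its probability under $\PP_{\sigma,\rho}$ is therefore at most $K2^{-r}$. It follows that, $\PP_{\sigma,\rho}$-a.s., some phase $r$ lasts forever. In that phase (\ref{eq:L1}) gives
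\[
\mathcal L_{r,T}(\rho)\leq K2^{j(r)+r}\mathcal L_{r,T}(\mu)\qquad\text{for all large }T.
\]
The likelihood ratios of $\rho$ to $\mu$ thus stay bounded, and by (F2) $\mu$ learns $\rho$.
\end{proof}

\appendix
\section{Appendix}

We first record the standard properties of logit dynamic programming. Fix a player $i$ with discount factor $\delta$, and a \emph{temperature} $\eta>0$. For $b\in B^i$ consider the equations
\begin{align}
W(b,a^i)&=\sum_{a^{-i}}b(\emptyset)(a^{-i})\bigl[(1-\delta)u^i(a)+\delta V(b|a)\bigr],\nonumber\\
V(b)&=\eta\ln\sum_{a^i}\exp\bigl(W(b,a^i)/\eta\bigr).\label{eq:V}
\end{align}
The \emph{logit reply} is $g(b)(a^i):=\exp((W(b,a^i)-V(b))/\eta)$, and $G$ is the associated map from beliefs to strategies.

\begin{lemma}\label{l:logit}
These equations have a unique continuous solution. Moreover:
\begin{enumerate}
\item[(i)] $g$ is a smooth $\varepsilon$-best reply for $\varepsilon=\eta\ln|A^i|/(1-\delta)$.
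\item[(ii)] For $k\geq1$, backward induction of depth $k$ determines $g(b)$ within $K\delta^k$, and
\[
\|g(b)-g(b')\|\leq K\Bigl(\delta^k+\max_{|z|<k}\|b(z)-b'(z)\|\Bigr).
\]
\item[(iii)] If $b$ is the constant $c$, then $G(b)$ is constant and proportional to $\exp((1-\delta)u^i(\cdot,c)/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side of (\ref{eq:V}) is $1$-Lipschitz in $W$ for the maximum norm. So the equations define a $\delta$-contraction on the continuous functions $V$ on $B^i$.

For (i), note that $V(b)$ is the maximum over $x\in\Delta(A^i)$ of $x\cdot W(b,\cdot)$ plus $\eta$ times the entropy of $x$, and that it is attained at $g(b)$. Hence $G(b)$ maximizes the payoff plus $\eta$ times the discounted sum of the entropies. The added term lies in $[0,\varepsilon]$.

For (ii), the $k$th iterate of the contraction, started at $0$, is within $K\delta^k$ of $V$. It depends only on the $b(z)$ with $|z|<k$, and its Lipschitz constant in them is at most $K(1+\delta+\dots+\delta^{k-1})$. The same then holds for $W$ and $g$.

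For (iii), $V(b|a)$ does not depend on $a$.
\end{proof}

The last lemma uses a desingularization argument familiar from the theory of exponential equations (cf.\ Wilkie 1989).

\begin{lemma}\label{l:point}
For logit types $G$ and $G'$ of the two players, there is a constant strategy $c^*$ with $G(G'(c^*))=c^*$ that can be computed to within $2^{-k}$ in time polynomial in $k$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:logit}(iii), $G\circ G'$ acts on constant strategies by an analytic map $\phi$ from $\mathbb R^m$ into its unit simplex, built from exponentials and rational functions with rational coefficients. By Brouwer's theorem, its set $Z$ of fixed points is nonempty. Let $\mathcal R$ be the smallest ring of functions that contains the rationals, the coordinates, and the components of $\phi$, and is closed under partial differentiation. Take the largest $r$ for which some $f_1,\dots,f_r\in\mathcal R$ vanish, with independent gradients, at some $c^*\in Z$.

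Suppose that $r<m$. Near $c^*$ the common zeros of $f_1,\dots,f_r$ form an analytic manifold $M$ of positive dimension. By Cramer's rule, its tangent spaces are spanned by vector fields with coefficients in $\mathcal R$. If $f\in\mathcal R$ vanishes at $c^*$, then so do its derivatives along these fields, by the maximality of $r$. These derivatives again belong to $\mathcal R$. So all iterated derivatives vanish, and $f$ vanishes on $M$ near $c^*$.

Applying this to the components of $\phi(c)-c$ shows that $M\subseteq Z$ near $c^*$. Some coordinate $c_l$ has a nonzero differential on $M$ at $c^*$, and so it takes a rational value $q$ at a nearby point of $M$. Adding $c_l-q$ to $f_1,\dots,f_r$ at that point contradicts the maximality of $r$.

Hence $r=m$, and $c^*$ is a nonsingular zero of $(f_1,\dots,f_m)$. Newton's method, started at a fixed rational point close to $c^*$, computes it in the required time.
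\end{proof}

\section*{References}
\begin{list}{}{\leftmargin1.8em\itemindent-1.8em\itemsep0pt}
\item Aumann, R. J. (1974), ``Subjectivity and Correlation in Randomized Strategies,'' \emph{Journal of Mathematical Economics} 1, 67--96.
\item Bavly, G. and A. Neyman (2014), ``Online Concealed Correlation and Bounded Rationality,'' \emph{Games and Economic Behavior} 88, 71--89.
\item Blackwell, D. (1956), ``An Analog of the Minimax Theorem for Vector Payoffs,'' \emph{Pacific Journal of Mathematics} 6, 1--8.
\item Dawid, A. P. (1985), ``Calibration-Based Empirical Probability,'' \emph{Annals of Statistics} 13, 1251--1274.
\item Diffractor (2018), ``Logical Inductors Converge to Correlated Equilibria (Kinda),'' AI Alignment Forum.
\item Foster, D. P. and S. Hart (2018), ``Smooth Calibration, Leaky Forecasts, Finite Recall, and Nash Dynamics,'' \emph{Games and Economic Behavior} 109, 271--293.
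\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,'' \emph{Journal of Political Economy} 129, 3447--3490.
\item Foster, D. P. and R. V. Vohra (1997), ``Calibrated Learning and Correlated Equilibrium,'' \emph{Games and Economic Behavior} 21, 40--55.
\item Foster, D. P. and H. P. Young (2001), ``On the Impossibility of Predicting the Behavior of Rational Agents,'' \emph{Proceedings of the National Academy of Sciences} 98, 12848--12853.
\item Foster, D. P. and H. P. Young (2003), ``Learning, Hypothesis Testing, and Nash Equilibrium,'' \emph{Games and Economic Behavior} 45, 73--96.
\item Freedman, D. (1973), ``Another Note on the Borel--Cantelli Lemma and the Strong Law, with the Poisson Approximation as a By-product,'' \emph{Annals of Probability} 1, 910--925.
\item Garrabrant, S., T. Benson-Tilsen, A. Critch, N. Soares, and J. Taylor (2016), ``Logical Induction,'' arXiv:1609.03543.
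\item Kakade, S. M. and D. P. Foster (2004), ``Deterministic Calibration and Nash Equilibrium,'' \emph{COLT 2004}, 33--48.
\item Kalai, E. and E. Lehrer (1993), ``Rational Learning Leads to Nash Equilibrium,'' \emph{Econometrica} 61, 1019--1045.
\item Kalai, E., E. Lehrer, and R. Smorodinsky (1999), ``Calibrated Forecasting and Merging,'' \emph{Games and Economic Behavior} 29, 151--169.
\item Leike, J., J. Taylor, and B. Fallenstein (2016), ``A Formal Solution to the Grain of Truth Problem,'' \emph{UAI 2016}.
\item Nachbar, J. H. (1997), ``Prediction, Optimization, and Learning in Repeated Games,'' \emph{Econometrica} 65, 275--309.
\item Nachbar, J. H. (2005), ``Beliefs in Repeated Games,'' \emph{Econometrica} 73, 459--480.
\item Noguchi, Y. (2015), ``Bayesian Learning, Smooth Approximate Optimal Behavior, and Convergence to $\varepsilon$-Nash Equilibrium,'' \emph{Econometrica} 83, 353--373.
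\item Norman, T. W. L. (2022), ``The Possibility of Bayesian Learning in Repeated Games,'' \emph{Games and Economic Behavior} 136.
\item Sandroni, A., R. Smorodinsky, and R. V. Vohra (2003), ``Calibration with Many Checking Rules,'' \emph{Mathematics of Operations Research} 28, 141--153.
\item Shiryaev, A. N. (1996), \emph{Probability}, 2nd edition, Springer.
\item Vovk, V., A. Takemura, and G. Shafer (2005), ``Defensive Forecasting,'' \emph{AISTATS 2005}.
\item Wilkie, A. J. (1989), ``On the Theory of the Real Exponential Field,'' \emph{Illinois Journal of Mathematics} 33, 384--408.
\item Wyeth, C., M. Hutter, J. Leike, and J. Taylor (2025), ``Limit-Computable Grains of Truth for Arbitrary Computable Extensive-Form (Un)Known Games,'' arXiv:2508.16245.
\end{list}

\end{document}
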